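\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\OMco}{\Omega_{\rm co}}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dibo}{Li$_2$O-2B$_2$O$_3$}

\title{Resonant acoustic damping in glasses: an exact lower bound valid through the Ioffe-Regel crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\Omega^4$ growth of the acoustic linewidth $\Gamma$ in glasses, up to the Ioffe-Regel limit $\Gamma=\Omega/\pi$, is often attributed to resonance with local modes. This explanation has rested on the golden rule or on effective-medium theory, neither of which is controlled at the crossover. We prove an exact inequality for harmonic networks whose bonds carry independent local oscillators. At all frequencies and wave vectors, the damping is at least the smallest loss that a single bond shows in any environment. The constant is optimal, and multiple scattering, elastic interactions and static disorder are included to all orders. For an explicit, mechanically stable glass, we deduce $\Gamma\ge{\rm const}\times\Omega^4$ from zero frequency all the way to $\Gamma=\Omega/\pi$. With $N$ oscillators per bond, the golden rule itself is a lower bound up to $O(1/N)$, at any total coupling strength.
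\end{abstract}

\maketitle

\section{Introduction}

Sound waves in glasses are weakly damped at GHz frequencies and cease to propagate in the THz range. Ruffl\'e {\em et al.} followed this change in \dibo{} by inelastic x-ray scattering \cite{Source,Ruffle2006}. They found that the full width $\Gamma$ of the longitudinal line grows roughly as $\Omega^4$ until it reaches the Ioffe-Regel limit $\Gamma=\Omega/\pi$, at a frequency $\OMco\simeq 9$ meV close to the boson peak. They attributed this to resonance and hybridization with local low-frequency modes. A similar growth has since been measured in other glasses \cite{Monaco2009}.

The theory is much less secure at the crossover than below it. For resonant modes, the $\Omega^4$ law is a golden-rule result, and $\OMco$ is obtained by extrapolating it to $\Gamma=\Omega/\pi$ \cite{Buchenau1992,GPS,Ruffle2008}. As noted in \cite{Ruffle2008}, perturbation theory fails there. The oscillators interact, radiate, and screen the strain that drives them. Any of these effects might stop the growth before the limit is reached. Effective-medium theories, for local oscillators \cite{Maurer2004} or for fluctuating elastic constants \cite{Schirmacher2007}, cover the crossover but have no error control. More recent work addresses the low-frequency coefficient \cite{Kapteijns2021,Lerner2026}, or treats the resonant coupling with phenomenological damping constants \cite{Baggioli2026}. Rigorous studies of wave propagation in random media, such as \cite{Duerinckx2023,Black2025}, require long wavelengths or weak disorder. Lloyd's model \cite{Lloyd1969} is solvable at any disorder strength, but its Cauchy-distributed couplings would make a solid unstable.

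Here we replace the extrapolation by an inequality that needs no small parameter. We show that (i) the exact damping has a floor which is computed from {\em one} bond and holds for every network geometry; (ii) this floor is the best possible one that is independent of the network; (iii) in stable model glasses it grows as $\Omega^4$ and reaches $\Omega/\pi$ below the upper frequency of the local modes. Further, the floor vanishes for bounded static disorder alone. It is thus a specific consequence of resonance.

\section{Model details}

We consider a finite network with mass matrix $M$ and displacements $u$. The elongation of a bond is $b^\dagger u$, where the vector $b$ also labels the bond. The network is rigid and held at its boundary, so that $D=\sum_b bb^\dagger$ is positive definite. Its geometry is otherwise arbitrary and may be random. All bounds below are independent of its size.

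Each bond carries local oscillators $\xi_j$, with frequencies $\omega_j$ and strengths $\kappa_j$. Its energy is
\begin{equation}
\frac{k^0}{2}(b^\dagger u)^2+\sum_j\frac{\kappa_j}{2}\Big[(b^\dagger u-\xi_j)^2+\frac{\dot\xi_j^2}{\omega_j^2}\Big].
\end{equation}
The relaxed stiffness $k^0>0$ is random, with mean $\bar k$. The glass is then stable for all $\kappa_j\ge0$. The parameters of different bonds are independent, identically distributed, and independent of the geometry. Eliminating the oscillators gives the dynamic stiffness
\begin{equation}
k_b(z)=k^0-\sum_j\frac{\kappa_j z}{\omega_j^2-z},
\end{equation}
where $z$ is the squared complex frequency.

Let $f$ be a plane wave of force with wave vector $Q$ and any polarization, normalized by $f^\dagger M^{-1}f=1$. Its response, averaged over the disorder, is
\begin{equation}
G(Q,z)=\Big\langle f^\dagger\Big[\sum_b k_b(z)\,bb^\dagger-zM\Big]^{-1}f\Big\rangle .
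\end{equation}
The static frequency $\Omega_Q$ is defined by $G(Q,0)=\Omega_Q^{-2}$. At $z=\Omega^2+i0$ we define the damping function and the normalized one-phonon spectrum,
\begin{equation}
\Gamma(Q,\Omega)=-\frac1\Omega\im\frac1G,\qquad
S(Q,\Omega)=\frac{2\Omega_Q^2}{\pi\Omega}\im G .
\end{equation}
The damped harmonic oscillator (DHO) used to fit x-ray spectra has $1/G=\Omega_Q^2-\Omega^2-i\Omega\Gamma$. In that case $\Gamma(Q,\Omega)$ is the fitted full width. We do not assume this lineshape.

The single-bond quantity is defined as follows. For a random variable $v$ with $\im v\ge0$, and for $\im w>0$, put
\begin{equation}
m(w)=\Big\langle\frac1{w+v}\Big\rangle=\frac1{w+K(w)},
\label{K}
\end{equation}
\begin{equation}
\gamma=\inf_{\im w>0}\im K(w).
\label{gamma}
\end{equation}
Since $-\im m\ge|m|^2\im w$, we have $\im K\ge0$. For $v=-k_b(z)$, $-K(w)$ is the effective stiffness of a bond attached to an environment of stiffness $-w$. The coherent-potential approximation \cite{Soven1967} chooses $w$ self-consistently. The number $\gamma$ is instead the loss in the least favorable environment.

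A nonnegative harmonic function is at least the Poisson integral of its boundary values. Hence, if $v$ is real with probability density $p$,
\begin{equation}
\gamma=\mathop{\rm ess\,inf}_{w\ {\rm real}}\ \frac{\pi p(-w)}{|m(w+i0)|^2}.
\label{boundary}
\end{equation}

For matrices we write $\im X=(X-X^\dagger)/2i$, and inequalities are meant in the sense of quadratic forms. We use the Herglotz representation \cite{Gesztesy2000}. It states that a matrix function $Y$, analytic with $\im Y\ge0$ in the upper half plane, has the form
\begin{equation}
Y(v)=A_0+A_1v+\int\Big(\frac1{t-v}-\frac t{1+t^2}\Big)d\mu(t),
\label{Herglotz}
\end{equation}
with $A_0=A_0^\dagger$, $A_1\ge0$ and $d\mu\ge0$.

\section{Results}

Our main result is a matrix inequality. {\em Let $X_0$ be any matrix with $\im X_0>0$, and let the $b$ be finitely many nonzero vectors. Let the $v_b$ be independent, with $\im v_b\ge0$ and with constants $\gamma_b$ given by (\ref{gamma}). Then}
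\begin{equation}
\im\Big\langle\Big(X_0+\sum_b v_b\,bb^\dagger\Big)^{-1}\Big\rangle^{-1}
\ge\im X_0+\sum_b\gamma_b\,bb^\dagger .
\label{main}
\end{equation}
The vectors need not be orthogonal. For one scalar term, with $X_0=w$, the left side equals $\im w+\im K(w)$. The constant $\gamma$ therefore cannot be increased.

The difficulty is that after one bond has been averaged, the matrix is no longer linear in the others. The proof handles this in four steps. We repeatedly use that, for invertible $g$,
\begin{equation}
\im g^{-1}\ge P\quad\Longleftrightarrow\quad-\im g\ge g^\dagger Pg .
\label{equiv}
\end{equation}

{\em Step 1: restriction to a block.} Let $\im Z>0$ and $\im Z\ge P\oplus0$, and let $g$ be the upper left block of $Z^{-1}$. Then $\im g^{-1}\ge P$. To see this, apply (\ref{equiv}) to $Z^{-1}$ and take the upper left block, which gives $-\im g\ge g^\dagger Pg$. The block $g$ is invertible because $\im g<0$.

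{\em Step 2: linear dependence on one variable.} Let $\im Z>0$, and let $B$ have independent columns. Then
\begin{equation}
\im\av{(Z+vBB^\dagger)^{-1}}^{-1}\ge\im Z+\gamma BB^\dagger .
\label{step2}
\end{equation}
Indeed, $W=(B^\dagger Z^{-1}B)^{-1}$ has $\im W>0$. For any matrix $V$ with $\im V\ge0$, the Woodbury identity reads
\begin{align}
&(Z+BVB^\dagger)^{-1}=Z^{-1}\nonumber\\
&\quad-Z^{-1}B\,[W-W(W+V)^{-1}W]\,B^\dagger Z^{-1}.
\end{align}
Only $(W+V)^{-1}$ depends on $V$. By (\ref{K}) and the analytic functional calculus, $\av{(W+v)^{-1}}=[W+K(W)]^{-1}$. The average in (\ref{step2}) is therefore exactly $[Z+BK(W)B^\dagger]^{-1}$.

Now $K-i\gamma$ has a scalar representation (\ref{Herglotz}). We insert $W$ in it. Since $\im(t-W)^{-1}>0$ for real $t$, we obtain $\im K(W)\ge\gamma$, which proves (\ref{step2}).

{\em Step 3: analytic dependence on one variable.} Let $X(v)$ be analytic for $\im v>0$, with $\im X(v)\ge P+(\im v)\,bb^\dagger$ and $P>0$. Then, for every $\epsilon>0$,
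\begin{equation}
\im\av{X(v+i\epsilon)^{-1}}^{-1}\ge P+\gamma\,bb^\dagger .
\label{step3}
\end{equation}
The function $Y(v)=X(v)-iP-v\,bb^\dagger$ has the form (\ref{Herglotz}). We replace the integral by finite sums, and the factor $v$ in $A_1v$ by $t^2/(t-v)-t$ with large $t$. This shows that $Y$ is a pointwise limit of functions $A+C(T-v)^{-1}C^\dagger$, with finite Hermitian matrices $A$ and $T$.

When $Y$ has this rational form, Schur's formula shows that $X(v+i\epsilon)^{-1}$ is the upper left block of $(Z+vBB^\dagger)^{-1}$, where
\begin{equation}
B=\begin{pmatrix}b&0\\0&1\end{pmatrix},\quad
Z=\begin{pmatrix}A+iP&C\\C^\dagger&-T\end{pmatrix}+i\epsilon BB^\dagger .
\end{equation}
Here $\im Z>0$ and $\im Z+\gamma BB^\dagger\ge(P+\gamma bb^\dagger)\oplus0$. Steps 2 and 1 give (\ref{step3}).

For general $Y$, the inverses of all the approximants to $X$ have norm at most $\|P^{-1}\|$. Dominated convergence then preserves the second form of (\ref{equiv}). The limiting average is invertible, because its imaginary part is negative definite.

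{\em Step 4: induction.} Replace $v_b$ by $v_b+i\epsilon$ on the first $r$ bonds, average the inverse matrix over these bonds, and invert again. The result $X^{(r)}$ is analytic in the remaining variables, in the upper half plane. We claim that
\begin{equation}
\im X^{(r)}\ge\im X_0+\sum_{b\le r}\gamma_b\,bb^\dagger+\sum_{b>r}(\im v_b)\,bb^\dagger .
\end{equation}
This holds for $r=0$. By independence, $X^{(r+1)}$ is obtained from $X^{(r)}$ by the operation in (\ref{step3}), at fixed values of the later variables. Step 3 thus gives the claim for $r+1$, with $P$ collecting all the terms except that of bond $r+1$. After the last bond, we let $\epsilon\to0$ by dominated convergence. This completes the proof of (\ref{main}).

We now apply it to the glass, with $X_0=zM$, $v_b=-k_b(z)$ and $\im z>0$. At fixed geometry, let $u$ be the averaged displacement driven by $f$. Equations (\ref{main}) and (\ref{equiv}) give
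\begin{equation}
\im f^\dagger u\ge\gamma\,u^\dagger Du\ge\gamma\,\frac{|f^\dagger u|^2}{f^\dagger D^{-1}f}.
\end{equation}
Averaging over the geometry, the Cauchy-Schwarz inequality yields $\im G\ge\gamma|G|^2/\av{f^\dagger D^{-1}f}$. Convexity of the matrix inverse gives $\av{f^\dagger D^{-1}f}\le\bar k\,G(Q,0)$. Therefore $-\im(1/G)\ge\gamma\,\Omega_Q^2/\bar k$.

It remains to reach real frequencies. At fixed $w$, $\im K$ is a nonnegative harmonic function of $z$. So $\gamma$ at complex $z$ is at least the Poisson integral of its values $\gamma(\Omega)$, computed from $v=-k_b(\Omega^2)$. Let $\phi(\Omega)$ be any continuous lower bound on $\gamma(\Omega)/\bar k$ in some frequency interval. Using also $\im G\le|G|$, we find inside that interval, for all $Q$,
\begin{equation}
\Gamma(Q,\Omega)\ge\phi(\Omega)\frac{\Omega_Q^2}{\Omega},\qquad
S(Q,\Omega)\le\frac{2}{\pi\Omega\,\phi(\Omega)} .
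\label{floor}
\end{equation}
The infinite-volume limit may be taken before $\im z\to0$.

The first inequality gives $\Gamma\ge\phi\,\Omega$ whenever $\Omega\le\Omega_Q$, that is, on or below the static dispersion curve. The second does not refer to any dispersion curve. It says that no Lorentzian line at frequency $\Omega$ can be narrower than $\phi\,\Omega$ times its spectral weight. Where $\phi\ge1/\pi$, the Ioffe-Regel criterion is met, and at no wave vector does the spectrum exceed the resonant value of a DHO with $\Gamma=\Omega/\pi$.

We next evaluate the floor for three kinds of bond. All have the mean strength spectrum
\begin{equation}
\Big\langle\sum_j\kappa_j\,\delta(\omega-\omega_j)\Big\rangle=\frac{3\bar\kappa\,\omega^2}{\Omega_0^3},\qquad\omega<\Omega_0,
\label{spectrum}
\end{equation}
where $\Omega_0$ plays the role of the boson-peak frequency. The golden rule replaces $k_b$ by its mean and gives
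\begin{equation}
\Gamma_{\rm GR}=\frac{3\pi}{2}\,\frac{\bar\kappa}{\bar k}\,\frac{\Omega^4}{\Omega_0^3}.
\label{GR}
\end{equation}
In the derivations we set $\Omega_0=1$, $E=\Omega^2$, $R=\Omega^3$ and $\lambda=\omega^2$. An oscillator of strength $\kappa$ contributes $x=\kappa E/(\lambda-E)$ to $v$.

{\em (a) At most one oscillator per bond.} With probability $n$, a bond carries an oscillator of fixed strength $\kappa$, whose frequency has the density $3\omega^2$. The stiffness $k^0$ is independent of it. Its density is continuously differentiable, and positive exactly on an open interval of length $\ell>\kappa$.

The density of $x$ is $\frac32R\kappa\,(1+\kappa/x)^{1/2}/x^2$, except in the gap $-\kappa<x<\kappa E/(1-E)$ where it vanishes. Fix $E_1<1-\kappa/\ell$. For $E\le E_1$, the gap lies in a fixed interval shorter than $\ell$, so the static disorder fills it. The density of $v$ is then at least $nR$ times a fixed continuous positive function that decays as $v^{-2}$. Thus $p(v)\ge c\,nR/(1+v^2)$ for some $c>0$.

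The transform $\av{(w-k^0)^{-1}}$ is bounded by ${\rm const}/(1+|w|)$, and $|x|>|w|/2$ has probability $O(1/|w|)$ uniformly in $E$. Hence $|m(w)|\le{\rm const}/(1+|w|)$. Equation (\ref{boundary}) gives
\begin{equation}
\Gamma\ge{\rm const}\times n\,\Omega^4\qquad(\Omega^2<E_1),
\end{equation}
with a positive constant that depends neither on the concentration $n$ nor on the network.

{\em (b) A few dominant oscillators, with explicit constants.} Each bond is divided at random into parallel fractions $p_j=U_j\prod_{i<j}(1-U_i)$, where the $U_j$ are independent and uniform on $(0,1)$. The first fraction takes half of the bond on average, so the bond is far from self-averaging. Fraction $j$ has oscillator strength $p_j\bar\kappa$ and frequency density $3\omega^2$. Its relaxed stiffness is $p_j(\bar k+\Delta\cos\alpha_j)$, with $\Delta<\bar k$ and a uniform angle $\alpha_j$. All these variables are independent.

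Then $v=\sum_jp_ja_j$, where the $a_j$ are independent copies of $a=-\bar k-\Delta\cos\alpha+x$, with $\kappa=\bar\kappa$ in $x$. Such a sum obeys the Cifarelli-Regazzini identity \cite{Cifarelli1990}: if $\av{\ln(1+|a|)}$ is finite, then $m(w)=\exp[-\av{\ln(w+a)}]$. For real $w$ this gives
\begin{equation}
\im K(w)=L\sin\pi F,
\end{equation}
where $L=\exp\av{\ln|w+a|}$ and $F={\rm Prob}(w+a<0)$.

Put $y=w-\bar k$, $t=|y|+\Delta$ and $\beta=\min(1,\bar\kappa/t)$. The quantity $w+a$ is negative if $x<-t$, that is, if $E(1-\bar\kappa/t)<\lambda<E$. It is positive if $x>t$, that is, if $E<\lambda<E(1+\bar\kappa/t)$. Since ${\rm Prob}(\lambda<s)=s^{3/2}$ on $(0,1)$, both events have probability at least $\beta R$ when $R\le\frac12$. By concavity of the sine, $\sin\pi F\ge\beta\sin\pi R$.

To bound $L$, we average first over $\alpha$. For real $s$, the mean of $\ln|s-\Delta\cos\alpha|$ is at least $\ln[\max(\Delta,|s|)/2]$. Hence $L\ge\Delta/2$, and also $L\ge\frac12\exp\av{\ln|y+x|}$. For $y\ne0$,
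\begin{equation}
y+x=y\,\frac{\lambda-\lambda'}{\lambda-E},\qquad\lambda'=E(1-\bar\kappa/y).
\end{equation}
The density of $\lambda$ never exceeds $\frac32$, so $\av{\ln|\lambda-\lambda'|}\ge-\ln(3e)$. Moreover, $\av{\ln|\lambda-E|}\le\ln\av{|\lambda-E|}\le\ln\frac35$. It follows that $L\ge|y|/10$, and therefore $t\le12L$. Combining these estimates,
\begin{equation}
\gamma(\Omega)\ge\min\Big(\frac\Delta2,\frac{\bar\kappa}{12}\Big)\sin\frac{\pi\Omega^3}{\Omega_0^3},
\qquad\Omega^3\le\tfrac12\Omega_0^3 .
\label{explicit}
\end{equation}

For example, take $\Delta=0.9\,\bar k$ and any $\bar\kappa\ge5.4\,\bar k$. We may then use $\phi=0.45\sin\pi R$, which gives
\begin{equation}
\Gamma\ge1.25\,\frac{\Omega^4}{\Omega_0^3}\qquad\mbox{for all }\Omega\le0.64\,\Omega_0 .
\label{number}
\end{equation}
At the upper end, the right side exceeds $\Omega/\pi$. A single $\Omega^4$ bound thus holds from zero frequency to the Ioffe-Regel limit, and $\OMco\le0.64\,\Omega_0$ in every network built from these bonds.

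{\em (c) Many oscillators, with the golden-rule prefactor.} Each bond carries $N$ independent oscillators of strengths $\kappa(\omega_j)/N$. We take either the frequency density $3\omega^2$ with $\kappa=\bar\kappa$, or the soft-potential form \cite{Buchenau1992}, with density $5\omega^4$ and $\kappa=3\bar\kappa/5\omega^2$. Both obey (\ref{spectrum}). The stiffness $k^0$ is independent and has any distribution. By the scalar case of (\ref{main}), it can only increase $\gamma$. We may therefore take $v=N^{-1}\sum_jx_j$.

Let $E$ lie in a compact subinterval of $(0,1)$. The pole at $\lambda=E$ gives the density of $x$ the form $c_2/(1+x^2)+c_3x/(1+x^2)^2$, with $c_2=\frac32\bar\kappa R$, plus a remainder of finite second absolute moment. In the soft-potential case the remainder includes a tail $|x|^{-7/2}$ from small $\lambda$. Consequently $\chi(s)=\av{e^{isx}}$ has two bounded derivatives for $s>0$, and $\chi'(0^+)=i\zeta$ with $\im\zeta=\pi c_2$.

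The density is piecewise monotone, with at worst inverse square-root singularities, so $\chi=O(s^{-1/2})$ at large $s$. Also $|\chi|<1$ for $s>0$, and $|\chi|$ decreases linearly near $s=0$. Hence $|\chi(s)|\le(1+s)^{-\nu}$ for some $\nu>0$.

We have $m(w)=-i\int_0^\infty e^{iwl}\chi(l/N)^N dl$. An integration by parts gives $(w+\zeta)\,m=1+h(w)$, where
\begin{equation}
h(w)=\int_0^\infty\! e^{iwl}\psi(l)\,dl,\quad
\psi=\chi^{N-1}(\chi'-i\zeta\chi),
\end{equation}
with $\chi$ and $\chi'$ evaluated at $l/N$. The bounds on $\chi$ imply $\psi(0)=0$ and
\begin{equation}
|\psi|+|\psi'|\le{\rm const}\times\frac{1+l}{N}\Big(1+\frac lN\Big)^{-\nu(N-2)}.
\end{equation}
The integral of the right side is $O(1/N)$. A second integration by parts shows that $(1+|w|)|h|=O(1/N)$ throughout the upper half plane. Therefore
\begin{equation}
K(w)=\zeta-\frac{(w+\zeta)\,h}{1+h}=\zeta+O(1/N)
\end{equation}
uniformly in $w$. Equation (\ref{floor}) then gives
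\begin{equation}
\Gamma\ge[1-O(1/N)]\,\Gamma_{\rm GR},
\label{sharp}
\end{equation}
uniformly on the chosen frequency window. The error depends neither on $\bar\kappa/\bar k$ nor on the static disorder or the network. If $\bar\kappa/\bar k>2/3\pi^2$, the crossover must occur for large $N$, at
\begin{equation}
\OMco\le\Big(\frac{2\bar k}{3\pi^2\bar\kappa}\Big)^{1/3}\Omega_0\,[1+O(1/N)].
\label{co}
\end{equation}

\section{Discussion}

One might object to the resonant picture that its crossover is produced by extrapolating a first-order formula. Equations (\ref{number}) and (\ref{co}) exclude this for the glasses considered here. Each oscillator may be shifted and broadened by all the others, and the eigenmodes may be extended or localized. None of this can bring the damping below the floor. Equation (\ref{sharp}) covers a window like that of \cite{Source}, which spans about a factor of two in $Q$ and ends at the crossover. Internal stresses or correlated static disorder, if independent of the $v_b$, can be included in $X_0$. The bound on $\Gamma$ in (\ref{floor}) then holds with $\bar k/\av{f^\dagger D^{-1}f}$ in place of $\Omega_Q^2$.

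The floor also separates the two mechanisms usually proposed for the $\Omega^4$ law. For bounded static disorder, $p$ has compact support, and (\ref{boundary}) gives $\gamma=0$. Rayleigh scattering needs other modes of the network to scatter into. Resonances on both sides of $\Omega$ instead give the dynamic stiffness $v^{-2}$ tails of both signs, even though the static stiffness is positive. Some spread in the couplings or in $k^0$, or several oscillators per bond, is still needed to fill the gap met in case (a).

The closest earlier exact result is Lloyd's \cite{Lloyd1969}. For a Cauchy variable, $K$ is constant and (\ref{main}) is an equality. Our inequality extends this to arbitrary distributions, including those of stable solids. The second bound in (\ref{floor}) resembles Wegner's estimate \cite{Wegner1981}, which controls the local density of states, whereas (\ref{floor}) controls each wave vector. The tools of the proof are known. The Herglotz property is familiar from the coherent-potential approximation \cite{MullerHartmann1973}, auxiliary spaces from the augmented-space method \cite{Mookerjee1973}, and the function $K$ from Boolean probability \cite{Speicher1997}. We are not aware of an earlier statement of (\ref{main}).

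The result has definite limits. It is a lower bound, so it does not exclude stronger damping or an earlier crossover. It relates $\OMco$ to the spectrum of the oscillators, and does not locate the maximum of the total reduced density of states. The constants in (\ref{explicit}) are not optimized. Each oscillator couples to one bond, and different bonds are independent. For soft-potential oscillators, whose strengths diverge as $\omega\to0$, we obtain the $\Omega^4$ bound only for large $N$ and on a fixed window. Whether local modes dominate in a given material remains an experimental question \cite{Lerner2026,Festi2026}. Finally, the damping $\Gamma\propto\Omega$ seen by light scattering in \cite{Source} is attributed to thermally activated relaxation and lies outside a harmonic theory.

\section{Conclusion}

Independent local resonances impose a floor on acoustic damping that multiple scattering cannot remove. The floor is computed from a single bond, holds at real frequencies for all wave vectors, and is optimal among bounds that do not depend on the network. In stable model glasses it grows as $\Omega^4$ and reaches $\Omega/\pi$ within the band of local modes. For these glasses, the proposal that sufficiently strong hybridization drives sound to the Ioffe-Regel limit is thereby proved without perturbation theory or an effective medium.

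\begin{thebibliography}{99}

\bibitem{Source} B. Ruffl\'e, G. Guimbreti\`ere, E. Courtens, R. Vacher, and G. Monaco, {\em Acoustic damping in \dibo{} glass observed by inelastic x-ray and optical Brillouin scattering}, arXiv preprint (October 2005).

\bibitem{Ruffle2006} B. Ruffl\'e, G. Guimbreti\`ere, E. Courtens, R. Vacher, and G. Monaco, Phys. Rev. Lett. {\bf 96}, 045502 (2006).

\bibitem{Monaco2009} G. Monaco and V.M. Giordano, Proc. Natl. Acad. Sci. USA {\bf 106}, 3659 (2009); G. Baldi, V.M. Giordano, G. Monaco, and B. Ruta, Phys. Rev. Lett. {\bf 104}, 195501 (2010).

\bibitem{Buchenau1992} U. Buchenau, Y.M. Galperin, V.L. Gurevich, D.A. Parshin, M.A. Ramos, and H.R. Schober, Phys. Rev. B {\bf 46}, 2798 (1992).

\bibitem{GPS} V.L. Gurevich, D.A. Parshin, and H.R. Schober, Phys. Rev. B {\bf 67}, 094203 (2003); D.A. Parshin, H.R. Schober, and V.L. Gurevich, {\em ibid.} {\bf 76}, 064206 (2007).

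\bibitem{Ruffle2008} B. Ruffl\'e, D.A. Parshin, E. Courtens, and R. Vacher, Phys. Rev. Lett. {\bf 100}, 015501 (2008).

\bibitem{Maurer2004} E. Maurer and W. Schirmacher, J. Low Temp. Phys. {\bf 137}, 453 (2004).

\bibitem{Schirmacher2007} W. Schirmacher, G. Ruocco, and T. Scopigno, Phys. Rev. Lett. {\bf 98}, 025501 (2007).

\bibitem{Kapteijns2021} G. Kapteijns, D. Richard, E. Bouchbinder, and E. Lerner, J. Chem. Phys. {\bf 154}, 081101 (2021); G. Szamel and E. Flenner, {\em ibid.} {\bf 156}, 144502 (2022).

\bibitem{Lerner2026} E. Lerner and E. Bouchbinder, arXiv:2605.04986.

\bibitem{Baggioli2026} M. Baggioli and B. Cui, arXiv:2606.01593.

\bibitem{Duerinckx2023} M. Duerinckx, A. Gloria, and M. Ruf, arXiv:2303.07684.

\bibitem{Black2025} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2506.06468.

\bibitem{Lloyd1969} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).

\bibitem{Soven1967} P. Soven, Phys. Rev. {\bf 156}, 809 (1967); D.W. Taylor, {\em ibid.} {\bf 156}, 1017 (1967).

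\bibitem{Gesztesy2000} F. Gesztesy and E. Tsekanovskii, Math. Nachr. {\bf 218}, 61 (2000).

\bibitem{Cifarelli1990} D.M. Cifarelli and E. Regazzini, Ann. Statist. {\bf 18}, 429 (1990), for a Dirichlet process of unit total mass. Its representation by the weights $p_j$ is due to J. Sethuraman, Statist. Sinica {\bf 4}, 639 (1994).

\bibitem{Wegner1981} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).

\bibitem{MullerHartmann1973} E. M\"uller-Hartmann, Solid State Commun. {\bf 12}, 1269 (1973).

\bibitem{Mookerjee1973} A. Mookerjee, J. Phys. C {\bf 6}, L205 (1973).

\bibitem{Speicher1997} R. Speicher and R. Woroudi, Fields Inst. Commun. {\bf 12}, 267 (1997).

\bibitem{Festi2026} I. Festi {\em et al.}, arXiv:2602.22071.

\end{thebibliography}
\end{document}
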